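\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof that Random Evaluation Codes Approach the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verma, Hollanti and Tajeddine recently bounded the probability that a randomly punctured evaluation code fails to correct a given number of insertion and deletion (insdel) errors. They deduced that algebraic geometry codes come within $\eps$ of the half-Singleton bound over fields of constant size. We prove their bound, with the same constants, from one counting lemma and a dimension count. The idea is to test each new evaluation point against a pair of functions that is still a possible counterexample. This removes the structured matrices, the reordering of their rows, and the non-vanishing argument at the center of the earlier proof. The same lemma gives a second bound that does not involve the minimum distance. From it we obtain the result on algebraic geometry codes for every block length, with field size at most $2^{6+8/\eps}$, and we raise the fraction of errors corrected by punctured first-order binary Reed--Muller codes from $0.0376$ to $0.094$.
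\end{abstract}

\section{Introduction}

Insertions and deletions, or \emph{insdel} errors, shift the symbols of a word, so that the receiver no longer knows which coordinate a symbol came from. Codes for such errors go back to Levenshtein \cite{Lev}. Over large constant alphabets they can be almost as efficient as codes for erasures: Haeupler and Shahrasbi \cite{HS} constructed non-linear codes of rate $1-\delta-\eps$ that correct a $\delta$-fraction of insdel errors.

Linearity costs a factor of two. Abdel-Ghaffar, Ferreira and Cheng \cite{AFC} showed that correcting one deletion already limits the rate of a linear code to $1/2$. Cheng, Guruswami, Haeupler and Li \cite{CGHL} extended this to the \emph{half-Singleton bound}, which limits an $[n,k]$ linear code to $n-2k+1$ insdel errors, and showed that random linear codes approach it over large constant fields. This paper concerns the corresponding statement for algebraic codes.

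\subsection{Reed--Solomon and algebraic geometry codes}

Con, Shpilka and Tamo \cite{CST} showed that Reed--Solomon (RS) codes meet the half-Singleton bound over exponentially large fields. Con, Guo, Li and Zhang \cite{CGLZ} then proved that random RS codes come within $\eps n$ of it over fields of size $n+2^{O(1/\eps^2)}k$. Their proof adapts rank certificates from list decoding \cite{GZ,AGL} and decomposes a common subsequence into chains.

Two papers carried this over to algebraic geometry (AG) codes over fields of constant size. Guan and Wei \cite{GW} combined the chain method with the geometry of varieties and obtained $q=2^{O_R(1/\eps^2)}$ at rate $R$. Verma, Hollanti and Tajeddine \cite{VHT} proved a general theorem on evaluation codes by exposing the rows of a matrix one at a time, and obtained $q=2^{O(1/\eps+\log(1/R))}$. Theirs is the simplest proof that we know of. More recently, Liu, Tang and Zhou \cite{LTZ} analyzed random orderings of a fixed linear code by a union bound over pairs of codewords, in a regime where the rate tends to zero.

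\subsection{Our results}

We give a shorter proof of the general theorem \cite[Theorem~17]{VHT}, which is Theorem~\ref{thm:main} below, and of its consequence for AG codes \cite[Corollary~26]{VHT}, which is contained in Corollary~\ref{cor:AG}.

A common subsequence of the codewords of $f$ and $g$ is a list of linear equations on the pair $(f,g)$. If the list is long, then many equations follow from the earlier ones. The proof in \cite{VHT} shows that each such dependence is unlikely. This is false for equations that match a coordinate with itself, so these are counted using the minimum distance and moved to the front. For the other equations, an argument by contradiction, again using the minimum distance, finds a nonzero function that must vanish at a fresh evaluation point.

We observe that a dependence matters only while the earlier equations still admit a possible counterexample $(f,g)$. In that case the counterexample itself supplies the nonzero function: the next point must be a zero of $f-g$, of $f$ minus a known constant, or of $g$ minus a known constant. So there is no existence statement to prove, and all equations can be taken in their natural order. Matrices, orthogonal complements, the bound on self-matched coordinates and the reordering all drop out.

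We keep the outer frame of \cite{VHT}, namely a union bound over the alignment and over the dependent equations, together with their use of the first $n-d+1$ equations. That frame builds on \cite{CST,CGLZ}. Following a space of candidates as random coordinates cut it down is also a familiar device in list decoding \cite{KRSW,LMS}.

Our counting lemma does not use the minimum distance, and it therefore gives a second bound, Theorem~\ref{thm:free}, that is free of this parameter. The applications to Reed--Muller (RM), RS and AG codes then take a few lines each, and those to RM and AG codes become stronger.

\section{Notation and preliminaries}

We write $[n]=\{1,\dots,n\}$ and let $\F_q$ be the field with $q$ elements. An $[n,k,d]$ code is a linear code of length $n$, dimension $k$ and minimum Hamming distance $d$.

\subsection{Preliminaries on insdel errors}

A code \emph{corrects $t$ insdel errors} if no word can be reached from two distinct codewords by at most $t$ insertions and deletions each. We need one standard fact.

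\begin{lemma}\label{lem:lcs}
If a code of length $n$ cannot correct $n-\ell$ insdel errors, then two distinct codewords have a common subsequence of length $\ell$.
\end{lemma}
\begin{proof}
Some codeword can be turned into another by at most $2(n-\ell)$ operations. The two words have the same length, so half of these operations are deletions. At least $\ell$ symbols of the first word therefore survive, in order.
\end{proof}

\subsection{Algebraic preliminaries}\label{sec:alg}

The following facts are used only in Section~\ref{sec:AG}. Consider a function field over $\F_q$ of genus $\gamma$ with a rational place $P_\infty$. For $u\ge0$, the Riemann--Roch space $\cL(uP_\infty)$ contains the constants, and each of its nonzero elements vanishes at no more than $u$ of the other rational places. Its dimension is $1$ for $u=0$ and grows by at most one when $u$ grows by one. The dimension is at least $u+1-\gamma$, with equality for $u\ge2\gamma-1$ \cite[Chapter~1]{Sti}. Hence for every $k\ge1$ there is an integer $u\ge0$ with
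\begin{equation}\label{eq:RR}
\dim\cL(uP_\infty)=k\quad\text{and}\quad u\le k+\gamma-1,
\end{equation}
and $u=k+\gamma-1$ is such an integer whenever $k\ge\gamma$.

Let $p$ be a prime power and $q=p^2$. The $m$th function field of the Garcia--Stichtenoth tower over $\F_q$ has genus at most $p^m$, a rational place $P_\infty$ at infinity, and at least $(p-1)p^m$ other rational places \cite{GS}.

\section{Random evaluation codes against insdel errors}

Let $\cX$ be a set of $N\ge n$ points. Let $\cF$ be a $k$-dimensional space of functions $\cX\to\F_q$ that contains the constants, and suppose that every nonzero $f\in\cF$ has at most $Z$ zeros. Let $\cP=(P_1,\dots,P_n)$ be a uniformly random tuple of distinct points of $\cX$, and put
$$C_\cF(\cP)=\{(f(P_1),\dots,f(P_n))\mid f\in\cF\},\qquad \theta=\frac{Z}{N-n+1}.$$
We write $d(\cP)$ for the least Hamming weight of $(f(P_1),\dots,f(P_n))$ over nonzero $f\in\cF$. If $d(\cP)\ge1$, then $C_\cF(\cP)$ is an $[n,k,d(\cP)]$ code.

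An \emph{alignment} of length $\ell$ is a pair $(I,J)$ of strictly increasing sequences in $[n]^\ell$. There are $\binom n\ell^2$ of them. For a given alignment and $0\le s\le\ell$, consider the vector space
$$K_s=\{(f,g)\in\cF\times\cF\mid f(P_{I_r})=g(P_{J_r})\text{ for all }r\le s\}.$$
These spaces form a chain $\cF\times\cF=K_0\supseteq K_1\supseteq\dots\supseteq K_\ell$, and all of them contain $(1,1)$. By Lemma~\ref{lem:lcs}, if the code cannot correct $n-\ell$ insdel errors, then for some alignment $K_\ell$ contains a pair with $f\ne g$.

\begin{definition}
Fix an alignment $(I,J)$. A pair $(f,g)\in\cF\times\cF$ is \emph{proper} if $f\ne g$ and, unless $I=J$, neither function is constant. A step $s\in[\ell]$ is \emph{idle} if $K_s=K_{s-1}$ and this space contains a proper pair.
\end{definition}

\begin{lemma}\label{lem:idle}
For a fixed alignment and a fixed set $T\subseteq[\ell]$, the probability that all steps in $T$ are idle is at most $\theta^{|T|}$.
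\end{lemma}
\begin{proof}
The positions $M_s=\max(I_s,J_s)$ increase strictly with $s$. Condition on the points at all positions other than $M_s$, $s\in T$. There are at least $(N-n+1)^{|T|}$ ways to fill in these positions, all equally likely. We count those that make every step in $T$ idle, filling in from left to right.

When we reach position $M_s$, all earlier points are known, and they determine $K_{s-1}$. If $K_{s-1}$ has no proper pair, then $s$ cannot be idle. Otherwise pick any proper pair $(f,g)\in K_{s-1}$. For $s$ to be idle we need $f(P_{I_s})=g(P_{J_s})$, which says that $P_{M_s}$ is a zero of
$$f-g(P_{J_s})\ \text{ if } I_s>J_s,\qquad g-f(P_{I_s})\ \text{ if } I_s<J_s,\qquad f-g\ \text{ if } I_s=J_s.$$
In each case the function is already determined, lies in $\cF$, and is nonzero because $(f,g)$ is proper. So there are at most $Z$ choices for $P_{M_s}$, and at most $Z^{|T|}$ choices in all.
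\end{proof}

It remains to see that a decoding failure forces many idle steps.

\begin{theorem}[{\cite[Theorem~17]{VHT}}]\label{thm:main}
Let $d,\ell\in[n]$ and suppose that $\tau:=\ell-k-(n-d)+1\ge1$. Then
$$\Pr\bigl[d(\cP)\ge d\text{ and }C_\cF(\cP)\text{ cannot correct }n-\ell\text{ insdel errors}\bigr]\le\binom n\ell^2\binom{\ell-(n-d+1)}{\tau}\theta^{\tau}.$$
\end{theorem}
\begin{proof}
Put $b=n-d+1$, so that $b\le\ell$. Suppose that the event occurs, and take an alignment and a pair $(f,g)\in K_\ell$ with $f\ne g$. Since $d(\cP)\ge d$, a function in $\cF$ that vanishes at $b$ of the points $P_i$ is zero. Hence if one member of a pair in $K_b$ is a constant, the other member is the same constant. This shows that $(f,g)$ is proper. It also shows that projection onto the first member is injective on $K_b$, so $\dim K_b\le k$.

On the other hand $\dim K_\ell\ge2$, because $K_\ell$ contains $(1,1)$ and $(f,g)$. So at most $k-2$ of the inclusions in $K_b\supseteq\dots\supseteq K_\ell$ are strict. As $(f,g)$ lies in all of these spaces, at least $\ell-b-(k-2)=\tau$ of the steps $b+1,\dots,\ell$ are idle. Now apply Lemma~\ref{lem:idle} and sum over the $\binom n\ell^2$ alignments and the $\binom{\ell-b}{\tau}$ sets of $\tau$ such steps.
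\end{proof}

\begin{remark}
In \cite{VHT} the bound is stated for an $[n,k,d]$ code, although the minimum distance depends on $\cP$. It is applied there either with a lower bound on the distance that holds for every $\cP$, or jointly with the event that such a lower bound holds. Theorem~\ref{thm:main} covers both uses. The restriction $\tau\ge1$ loses nothing, since the bound is trivial for $\tau=0$ and has no meaning for $\tau<0$.
\end{remark}

Starting the dimension count at $K_0$ in place of $K_b$ removes the minimum distance altogether.

\begin{theorem}\label{thm:free}
Let $2k-1\le\ell\le n$. Except with probability at most
$$\binom n\ell^2\binom{\ell}{2k-2}\theta^{\ell-2k+2},$$
the code $C_\cF(\cP)$ has dimension $k$ and corrects $n-\ell$ insdel errors.
\end{theorem}
\begin{proof}
If the conclusion fails, then for some alignment $K_\ell$ contains a pair with $f\ne g$. (If the dimension is less than $k$, take two functions with the same codeword and $I=J$.) If $f$ is constant, we may replace $I$ by $J$, and if $g$ is constant, we may replace $J$ by $I$. So we may assume that $(f,g)$ is proper. Since $\dim K_0=2k$ and $\dim K_\ell\ge2$, at least $\ell-2k+2$ steps are idle. Apply Lemma~\ref{lem:idle} and sum over all alignments and all sets of $\ell-2k+2$ steps.
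\end{proof}

The exponent of $\theta$ here exceeds that of Theorem~\ref{thm:main} by $n-k+1-d$, the gap to the Singleton bound. The price is a larger binomial coefficient.

\section{Applications to families of evaluation codes}

Fix $\eps\in(0,1)$. We call $C_\cF(\cP)$ \emph{$\eps$-optimal} if it has dimension $k$ and corrects
$$n-2k+1-\lfloor\eps n\rfloor\ \ge\ (1-\eps)n-2k+1$$
insdel errors. Whenever we use this term we assume that the left side is nonnegative, since otherwise there are no errors to correct. One criterion serves for RM, RS and AG codes.

\begin{corollary}\label{cor:gen}
If $\theta^{\lfloor\eps n\rfloor+1}\le2^{-4n}$, and in particular if $N\ge n+2^{4/\eps}Z$, then $C_\cF(\cP)$ is $\eps$-optimal with probability at least $1-2^{-n}$.
\end{corollary}
\begin{proof}
Take $\ell=2k-1+\lfloor\eps n\rfloor$ in Theorem~\ref{thm:free}. Each of the three binomial coefficients is at most $2^n$, so the failure probability is at most $2^{3n}\theta^{\lfloor\eps n\rfloor+1}\le2^{-n}$. If $N\ge n+2^{4/\eps}Z$, then $\theta\le2^{-4/\eps}$, and the first hypothesis follows from $\lfloor\eps n\rfloor+1>\eps n$.
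\end{proof}

\subsection{Reed--Muller codes}

For $r<q$, the code $\mathrm{RM}_q(m,r)$ evaluates the polynomials of total degree at most $r$ on $\cX=\F_q^m$. It has $k=\binom{m+r}{m}$, and the Schwartz--Zippel lemma gives $Z=rq^{m-1}$. By Corollary~\ref{cor:gen}, a random ordered puncturing to length $n$ is $\eps$-optimal with probability at least $1-2^{-n}$ as soon as $q^m\ge n+2^{4/\eps}rq^{m-1}$.

Corollary~\ref{cor:gen} also contains \cite[Corollary~19]{VHT}, whose hypotheses are $D:=k+\lfloor\eps n\rfloor-Z>0$ and $\theta^D\le2^{-4n}$. Indeed, any $k-1$ points are zeros of some nonzero $f\in\cF$, so $Z\ge k-1$ and $D\le\lfloor\eps n\rfloor+1$.

For first-order binary codes we use Theorem~\ref{thm:free} directly. Let $H_2$ be the binary entropy function.

\begin{corollary}
Let $m=o(n)$ and $n=o(2^m)$. Fix $\delta\in(0,1/2)$ with $2H_2(\delta)<1-\delta$, for example any $\delta\le0.094$. With probability $1-2^{-\Omega(n)}$, a random ordered puncturing of $\mathrm{RM}_2(m,1)$ to length $n$ corrects $\lfloor\delta n\rfloor$ insdel errors.
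\end{corollary}
\begin{proof}
Here $k=m+1$, $N=2^m$ and $Z=2^{m-1}$, so $\theta=1/2+o(1)$. For $\ell=n-\lfloor\delta n\rfloor$ we have $\binom n\ell\le2^{H_2(\delta)n}$ and $\binom{\ell}{2m}=2^{o(n)}$. The bound in Theorem~\ref{thm:free} is therefore at most $2^{-(1-\delta-2H_2(\delta)-o(1))n}$.
\end{proof}

The corresponding condition in \cite[Corollary~22]{VHT} is $2H_2(\delta)<1/2-\delta$, which holds up to $\delta\approx0.0376$. The proof there also needs a separate estimate of the minimum distance of the punctured code.

\subsection{Reed--Solomon codes}

An RS code evaluates the polynomials of degree less than $k$ on points of $\cX=\F_q$, so $N=q$ and $Z=k-1$. Corollary~\ref{cor:gen} gives the following at once.

\begin{corollary}[{\cite[Corollary~24]{VHT}}]
If $q\ge n+2^{4/\eps}(k-1)$, then a random $[n,k]$ RS code over $\F_q$ is $\eps$-optimal with probability at least $1-2^{-n}$.
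\end{corollary}

\subsection{Algebraic geometry codes}\label{sec:AG}

Let $q=p^2$ and consider the $m$th function field of the Garcia--Stichtenoth tower, of genus $\gamma$. Let $\cX$ be a set of at least $(p-1)p^m$ rational places other than $P_\infty$, for instance all of them. Let $G=uP_\infty$, where $u$ satisfies \eqref{eq:RR}.

\begin{corollary}\label{cor:AG}
The AG code $C_{\cL(G)}(\cP)$ is $\eps$-optimal with probability at least $1-2^{-n}$ in each of the following cases.
\begin{enumerate}
\item We have $k=Rn$ with $R\in(0,1/2)$, and $A=\max\{4/R,8/\eps\}$ satisfies $p\ge1+A(1+2^{8/\eps})$ and $n/A\le p^m\le2n/A$. Here one may take $G=(k+\gamma-1)P_\infty$.
\item We have $p\ge2+2^{1+4/\eps}$ and $p^m\ge n$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Section~\ref{sec:alg} we have $N\ge(p-1)p^m$, and we may take $Z=k+p^m$. It suffices to check that $N\ge n+2^{4/\eps}Z$. Then $N>Z$, so $\cL(G)$ is a $k$-dimensional space of functions on $\cX$, and Corollary~\ref{cor:gen} applies.

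In the first case $N\ge n+2^{8/\eps}n$. Moreover $\gamma\le p^m\le k/2$, so $Z\le n$, and $u=k+\gamma-1$ satisfies \eqref{eq:RR}. In the second case $Z\le2p^m$, so $n+2^{4/\eps}Z\le(1+2^{1+4/\eps})p^m\le N$.
\end{proof}

The first case is \cite[Corollary~26]{VHT}. In the second case we may take $p$ to be a power of two with $p\le2^{3+4/\eps}$. Thus a single field of size $q\le2^{6+8/\eps}$ serves for all block lengths and all rates. The genus may then exceed $n$, which does no harm because Theorem~\ref{thm:free} involves the curve only through $\theta$.

\section{Conclusions and future work}

The theorem of Verma, Hollanti and Tajeddine follows from two facts. A decoding failure forces many idle steps, and each idle step confines one evaluation point to at most $Z$ values. The minimum distance serves only to sharpen a binomial coefficient, and leaving it out improves the results for Reed--Muller and algebraic geometry codes.

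The argument is still a union bound over alignments, which is the source of the exponential dependence of the field size on $1/\eps$. It gives neither an explicit choice of evaluation points nor an efficient decoder, and it would be interesting to find either one.

\end{document}
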